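\documentclass[12pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{\bf Theorem}
\newtheorem{lemma}{\bf Lemma}
\newtheorem{corollary}{\bf Corollary}
\newtheorem{definition}{\bf Definition}
\newtheorem{assumption}{\bf Assumption}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SNR}{\mathrm{SNR}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Cs}{C_{\mathrm{sub}}}
\newcommand{\Cm}{C_{\mathrm{mva}}}
\newcommand{\Ca}{\mathsf{C}}

\begin{document}

\title{On Maximum Likelihood Decoding of Convolutional Codes with Bounded Complexity up to Capacity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
This paper studies the average cost of exact maximum likelihood (ML) decoding of convolutional codes with large memory. Luo showed that, for a fixed code, a local optimality test reduces the Viterbi search to one Markov state per time unit as the signal to noise ratio (SNR) tends to infinity. It is shown here that no limit in the SNR is needed. On the binary-input Gaussian channel, and on a class of symmetric channels, at every rate below capacity there are time-invariant codes of every large memory $\nu$ whose error probability is $e^{-\Omega(\nu)}$ and for which the search visits $1+e^{-\Omega(\nu)}$ states per time unit on average. The complete decoder uses an expected $O(\log^3\nu)$ operations per time unit. All bounds are uniform in the codeword length. Below the cutoff rate, the same complexity is obtained with an error exponent arbitrarily close to the random coding exponent. Terminating the codes gives capacity-approaching block codes with exponentially small error probability and exact ML decoding in nearly linear expected time.
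\end{abstract}

\section{Introduction}

An ML decoder, in this paper, must return a most likely codeword for every channel output. We ask how noisy the channel can be if such a decoder is to have low average complexity on long convolutional codes with large memory.

For an $(n,k)$ code over $\GF(q)$ with memory $\nu$, the Viterbi algorithm (VA) \cite{Vit} visits up to $q^{k\nu}$ Markov states per time unit. The average number of visits made by a sequential decoder stays bounded below the cutoff rate $R_0$, but not above it \cite{JB}\cite{Ari}. Pinsker \cite{Pin} and Falconer \cite{Fal} passed $R_0$ by combining sequential decoding with block codes. These sequential schemes do not guarantee the ML codeword. Priority-first searches \cite{HCW}\cite{FAF} do guarantee it, but they prune by sums of log likelihoods, and Luo \cite{Luo} showed that the saving from such pruning disappears as the codeword length $N$ grows. Early elimination of paths \cite{SCH} lowers the cost at the price of exactness.

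Luo's remedy is a three-step decoder. It guesses the message, confirms individual source symbols by a neighboring log likelihood (NLL)-based test, and runs the VA on the states that agree with the confirmed symbols. By \cite[Theorem 2]{Luo}, if the code is fixed, $\SNR\to\infty$, and the symbol error probability of the guess tends to zero, then the last step visits one state per time unit in the limit, even when $N\to\infty$ first. At a fixed SNR, however, its cost is still exponential in $\nu$ (Section \ref{sec:old}).

The closest result we know for block codes is due to Xu and Hassibi \cite{XH}, who obtained exact ML decoding of expander codes in expected polynomial time. They search exhaustively whenever an optimality certificate fails, so the failure exponent has to exceed the rate. On a fixed channel this keeps the rate away from capacity. Their gap closes only as the noise vanishes.

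In this paper, we extend Luo's theorem to a fixed channel and to every rate below capacity. We first give an NLL-based test that tolerates a positive density of corrupted symbols and treats each row of the encoder separately (Theorem \ref{th:test}). We then supply the first step of the decoder and bound the cost of all three steps uniformly in $N$ and $\nu$ (Theorem \ref{th:dec}). For most systematic codes this gives an SNR threshold that does not depend on $\nu$. Our main result is Theorem \ref{th:cap}, which reaches capacity. Its codes have row memories in geometric progression. A noise burst then leaves only the short rows in doubt, and the number of states these rows span is exponentially smaller than the reciprocal of the probability of the burst. Below $R_0$, equal memories suffice and the random coding exponent is approached (Theorem \ref{th:cut}).

Several ingredients are borrowed. The three-step framework and the idea of splicing paths at the ends of a window come from \cite{Luo}. Inner block codes are used as in \cite{Pin}\cite{For66}, and optimality certificates based on distance go back to \cite{For66}\cite{TP}. Our distance parameter is a linear bound on active column distances \cite{HJZZ}. Conditions on all intervals around a time index appear in bounded distance decoding of unit memory codes \cite{DS}\cite{WSB}. Unequal protection of the inputs of a convolutional encoder is studied in \cite{PJZ}; here it serves to reduce complexity.

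\section{Problem Formulation}
\label{sec:model}

Let $G(D)=\sum_{l<\nu}G[l]D^l$ be a $k\times n$ polynomial encoder over $\GF(q)$. Row $j$ has degree less than its \emph{memory} $\nu_j$, where $1\le\nu_1\le\dots\le\nu_k=\nu$. A message $x$ is a sequence of vectors $x[d]\in\GF(q)^k$ that vanish outside $[0,N)$. Its codeword $y=xG$ is sent during $[0,N')$, where $N'=N+\nu-1$. All intervals are sets of integers, and logarithms are natural. The Markov state at time $d$ is
\[
u[d]=\big(x_j[d-l]:\ 1\le j\le k,\ 0\le l<\nu_j\big).
\]
The symbol $y[d]$ is a linear function of $u[d]$, and we call it the \emph{label} of the state. We fix a nonzero subspace $B\subseteq\GF(q)^n$ that contains all labels. The choice $B=\GF(q)^n$ is always possible.

Two parameters of the encoder will matter. The first is
\begin{equation}
\kappa=\max_j\frac{\nu_1+\dots+\nu_j}{\nu_j},\qquad 1\le\kappa\le k.
\label{eq:kappa}
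\end{equation}

\begin{definition}
\label{def:slope}
The encoder has \emph{slope} $\gamma\in(0,1]$ if the following holds for every finitely supported input. Whenever $u[a-1]=0$ and $u[d]\ne0$ for all $d\in I=[a,t]$, at least $\gamma|I|$ of the labels in $I$ are nonzero.
\end{definition}

In this definition the inputs before $a$ can be set to zero without changing the states in $I$. Every minimal encoder, in the sense of \cite{For70}, has a positive slope. Indeed, it has a polynomial right inverse, say of degree less than $\mu$. Hence $u[d]\neq0$ forces a nonzero label in $(d-\nu-\mu,d]$, and $\gamma=1/(\nu+\mu)$ works. Conversely, a positive slope implies that $G[0]$ has full rank and that $G$ is noncatastrophic. The decoder is given a valid slope $\gamma$.

The channel is memoryless with positive transition densities $f(r|a)$, $a\in\GF(q)$. We write $r[d]$ for the $n$ outputs at time $d$ and extend $f$ to vectors by taking products. In the Gaussian channel of \cite{Luo}, the output is $g_q(a)$ plus noise of variance $1/\SNR$, where $g_q:\GF(q)\to\mathbb R$ is one-to-one.

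For $d\in[0,N')$, let $z[d]$ maximize $f(r[d]|c)$ over $c\in B$, and define
\[
w_d(c)=\log\frac{f(r[d]\,|\,z[d])}{f(r[d]\,|\,c)},\qquad
\lambda_d(c)=\min_{c'\in B\setminus\{c\}}w_d(c')-w_d(c),\qquad
\Delta_d=\max_{c\in B}w_d(c).
\]
For other $d$, put $z[d]=0$. An ML message is any minimizer of $S(x)=\sum_{d=0}^{N'-1}w_d((xG)[d])$.

Probabilities refer to the noise, and all bounds hold for every transmitted message. Let $P_e$ be the maximum over $m$ of the probability that some ML message differs from the transmitted one at time $m$.

As in \cite{Luo}, we measure complexity by visited states per time unit, where a visit generates a state and its label. We divide by $N'$ so that short messages are covered too. We also count \emph{operations}, charging unit cost for field, real and index arithmetic and for evaluating $\log f$. Tabulating $w_d$ costs $O(n|B|)$ operations per time unit. This cost is included in our counts, and it depends on neither $N$ nor $\nu$.

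\section{Inefficiency of Symbolwise Tests at a Fixed SNR}
\label{sec:old}

The test of \cite[Theorem 1]{Luo} requires every output in a window to be close to a signal point. In particular, there is a bounded set $\mathcal A\subset\mathbb R^n$, independent of $\nu$, such that $x[m]$ is confirmed only if $r[d]\in\mathcal A$ for all $d\in[m,m+\nu)$. Call any test with this property \emph{symbolwise}.

\begin{lemma}
\label{lem:old}
Fix the Gaussian channel, $n$ and $\mathcal A$, and let all $\nu_j=\nu$. There is a constant $\pi_0<1$ such that, with a symbolwise test, all $q^{k\nu}$ states at a given time $d\in[\nu-1,N)$ remain to be searched with probability at least $1-\nu\pi_0^\nu$.
\end{lemma}

\begin{IEEEproof}
Take $\pi_0=\max_cP\{r[d]\in\mathcal A\mid y[d]=c\}<1$. Each of the $\nu$ source symbols in $u[d]$ is confirmed with probability at most $\pi_0^\nu$.
\end{IEEEproof}

A test that is useful for large $\nu$ must therefore accept windows in which a positive fraction of the outputs is corrupted.

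\section{A Noise-Tolerant Neighboring Log Likelihood Test}
\label{sec:test}

Fix $\tau>0$ and write $\Gamma_d=1+\Delta_d/\tau$.

\begin{theorem}
\label{th:test}
Let $G$ have slope $\gamma$, and let $\tilde x$ be any message, with codeword $\tilde y$. Given a window $W=[m_1,m_2)$, put $\partial=[m_1,m_1+\nu)\cup[m_2,m_2+\nu)$. For $d\in[0,N')$ define
\[
p_d=\begin{cases}\Gamma_d,&d\in\partial,\\ \max\{0,\,1-\lambda_d(\tilde y[d])/\tau\},&d\notin\partial,\end{cases}
\]
and let $p_d=0$ otherwise. Let $m\in W\cap[0,N)$. If
\begin{equation}
\sum_{d\in I}p_d<\gamma|I|\quad\text{for all intervals $I$ with }[m,m+\nu_j)\subseteq I\subseteq[m_1,m_2+\nu),
\label{eq:test}
\end{equation}
then every ML message has the entry $\tilde x_j[m]$ in row $j$ at time $m$.
\end{theorem}

\begin{IEEEproof}
Let $x'$ be a message with $x'_j[m]\ne\tilde x_j[m]$. Let $e'$ equal $x'-\tilde x$ on $W$ and zero elsewhere. The states of $e'$ are nonzero on $[m,m+\nu_j)$. Extend this to a maximal interval $I$ of nonzero states. Then $I\subseteq[m_1,m_2+\nu)$.

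Let $e$ be the restriction of $e'$ to $I$. A nonzero entry $e'_i[d]$ occurs in the states at the times $[d,d+\nu_i)$, and by maximality this interval is either contained in $I$ or disjoint from it. So $e$ has the same states as $e'$ on $I$, and zero states elsewhere. The support $A$ of $eG$ therefore lies in $I\cap[0,N')$, and $|A|\ge\gamma|I|$.

Compare $x'$ with the message $x''=x'-e$. Their codewords $y'$ and $y''$ differ exactly on $A$. If $d\in A\setminus\partial$, the state at $d$ involves only inputs in $W$, so $y''[d]=\tilde y[d]\ne y'[d]$. Hence $w_d(y'[d])-w_d(y''[d])\ge\lambda_d(\tilde y[d])\ge\tau(1-p_d)$. If $d\in A\cap\partial$, the same difference is at least $-\Delta_d=\tau(1-p_d)$. Summing gives
\[
S(x')-S(x'')\ge\tau\Big(\gamma|I|-\sum_{d\in I}p_d\Big)>0,
\]
so $x'$ is not an ML message.
\end{IEEEproof}

To describe when the test succeeds, fix $\Lambda\ge1$ and let $y$ be the transmitted codeword. Define the \emph{noise weight}
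\[
\beta_d=\begin{cases}0,&\lambda_d(y[d])\ge\tau\ \text{ and }\ \Gamma_d\le\Lambda,\\ \max\{1,\Gamma_d/\Lambda\},&\text{otherwise},\end{cases}
\]
with $\beta_d=0$ outside $[0,N')$. The $\beta_d$ are independent. We always have $\Gamma_d\le\Lambda(1+\beta_d)$, and $z[d]\ne y[d]$ implies $\beta_d\ge1$. Put
\[
\beta(J)=\sum_{d\in J}\beta_d,\qquad \theta=\frac{\gamma^2}{34\Lambda}.
\]
Call a nonempty interval $J$ \emph{noisy} if $\beta(J)\ge\theta|J|$, and \emph{heavy} if $\beta(J)\ge\gamma|J|/8$. Heavy intervals are noisy, and there are only finitely many noisy intervals. Let $U$ be the union of the heavy intervals. It contains every $d$ with $\beta_d>0$.

We will use the following covering fact. If $V$ is a finite union of intervals $J$ with $\beta(J)\ge a|J|$, then
\begin{equation}
\beta(V)\ge a|V|/2,
\label{eq:cover}
\end{equation}
because a minimal subcover covers no point three times.

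From now on, let $H=\lceil5\Lambda\nu/\gamma\rceil$, and use the window $W=[(i-1)H,(i+2)H)$ for all $m\in[iH,(i+1)H)$. The test thus reads $3H+\nu$ consecutive output symbols, whatever the value of $N$.

\begin{lemma}
\label{lem:pass}
Suppose $\tilde y[d]=y[d]$ for all $d\notin U$. If no noisy interval contains $[m,m+\nu_j)$, then (\ref{eq:test}) holds.
\end{lemma}

\begin{IEEEproof}
Let $I$ be as in (\ref{eq:test}). We have $p_d=0$ outside $U\cup\partial$, and $p_d\le\Gamma_d\le\Lambda(1+\beta_d)$ on $[0,N')$. Thus
\[
\sum_{d\in I}p_d\le\Lambda\big(|U\cap I|+\beta(I)+|\partial\cap I|\big).
\]
Let $V$ be the union of the heavy intervals that meet $I$. The interval $J=I\cup V$ is not noisy. Since $V\cap I=U\cap I$ and $J\setminus I\subseteq V$, (\ref{eq:cover}) gives
\[
\frac{|U\cap I|}{|I|}\le\frac{|V|}{|J|}\le\frac{16\,\beta(J)}{\gamma|J|}<\frac{16\theta}{\gamma}.
\]
Also $\beta(I)<\theta|I|$. The first two terms therefore contribute less than $17\Lambda\theta|I|/\gamma=\gamma|I|/2$. If $I$ meets $\partial$, then $|I|\ge H-\nu\ge4\Lambda\nu/\gamma$, so the third contributes at most $2\Lambda\nu\le\gamma|I|/2$.
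\end{IEEEproof}

\section{A Three-Step ML Decoder with Bounded Complexity}
\label{sec:dec}

The analysis uses one property of the channel.

\begin{assumption}
\label{as:moment}
There is $s>0$ such that $\E[e^{s\beta_d}\mid y[d]=c]\le2$ for all $c\in B$.
\end{assumption}

With $\eta=2e^{-s\theta}$, Markov's inequality then gives
\begin{equation}
P\{J\text{ is noisy}\}\le\eta^{|J|}.
\label{eq:noisy}
\end{equation}

A \emph{path of length $t$} is a choice of inputs on $[0,t)$ that are zero from time $N$ on. We allow $t>N'$. A \emph{mismatch} of the path is a time $d<t$ at which its label differs from $z[d]$. The path is \emph{admissible} if, for every $\ell\ge1$, it has at most $\gamma\ell/2$ mismatches in $[t-\ell,t)$. The decoder works as follows.

\begin{itemize}
\item Step 1: Start with the empty path. While the current path has length $t<N'$, run stages $L=0,1,2,\dots$ until one succeeds, and replace the current path by the path found. Stage $0$ looks for a one-step extension with label $z[t]$. Stage $L\ge1$ looks for an admissible path of length $t'\in(t,t+L]$ that agrees with the current path before time $t-L$. The final path is the guess $\tilde x$.
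\item Step 2: Apply Theorem \ref{th:test} to every entry $\tilde x_j[m]$. Call the entry \emph{confirmed} if (\ref{eq:test}) holds.
\item Step 3: Call a state \emph{allowed} if it agrees with all confirmed entries and with the zero inputs outside $[0,N)$. Run the VA on the allowed states.
\end{itemize}

The current path in Step 1 is always admissible. Stage $L\ge1$ does not enumerate paths. It enumerates $t'$ and the sets $T\subseteq[\max\{0,t-L\},t')$ which, together with the retained mismatches, satisfy the admissibility counts. For each of them it solves the linear system stating that the new labels outside $T$ equal $z[d]$. Every solution is admissible, and every admissible path solves one of these systems. There are fewer than $2\cdot4^L$ systems, each with at most $2kL$ unknowns. It matters later that the base $4$ does not depend on $n$ or $k$.

The stage makes at most $4L$ visits: $2L$ to compute the response of the retained path to zero inputs, and $2L$ to install a solution. Let $\Cs$ be the number of visits in Step 1 plus the number of these linear systems, per time unit. Let $\Cm$ be the number of states visited in Step 3 per time unit.

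\begin{lemma}
\label{lem:guess}
Step 1 always terminates, and its codeword satisfies $\tilde y[d]=y[d]$ for all $d\notin U$. If Assumption \ref{as:moment} holds and $\eta\le1/8$, then $\E\Cs\le1+4\eta$, and Steps 1 and 2 use an expected $O(\log^3(2\nu))$ operations per time unit. The implied constant depends only on $q$ and $n$.
\end{lemma}

Lemma \ref{lem:guess} is proved in Appendix \ref{ap:guess}.

\begin{theorem}
\label{th:dec}
Let $G$ have slope $\gamma$. The three-step decoder returns an ML message for every channel output. Suppose further that Assumption \ref{as:moment} holds and
\begin{equation}
\varepsilon=4q^{\kappa}\exp\Big(-\frac{s\gamma^2}{34\Lambda}\Big)\le\frac12 .
\label{eq:eps}
\end{equation}
Then, for every $N$,
\begin{equation}
\E\Cs\le1+\varepsilon,\qquad \E\Cm\le1+\varepsilon^{\nu_1},\qquad P_e\le\varepsilon^{\nu_1}.
\label{eq:main}
\end{equation}
The expected number of operations per time unit is $O(\log^3(2\nu)+\nu\varepsilon^{\nu_1})$, with a constant that depends only on $q$ and $n$.
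\end{theorem}

\begin{IEEEproof}
By Theorem \ref{th:test}, every ML message uses only allowed states, so Step 3 finds one. Since $\varepsilon=2q^\kappa\eta\ge4\eta$, Lemma \ref{lem:guess} gives the bound on $\Cs$.

Let $A_d$ be the number of allowed states at time $d$, and suppose $A_d>1$. Let $j$ be the largest row that has an unconfirmed entry $\tilde x_j[m]$ in the state at time $d$. By Lemmas \ref{lem:pass} and \ref{lem:guess}, some noisy interval $J$ contains $[m,m+\nu_j)$. Hence $d\in J$, $|J|\ge\nu_j$, and
\[
A_d\le q^{\nu_1+\dots+\nu_j}\le q^{\kappa|J|}.
\]
There are $L\le2^{L-1}$ intervals of length $L$ that contain $d$. By (\ref{eq:noisy}),
\begin{equation}
\E\big[A_d\,\mathbf 1\{A_d>1\}\big]\le\sum_{L\ge\nu_1}L(q^\kappa\eta)^L\le\frac12\sum_{L\ge\nu_1}\varepsilon^L\le\varepsilon^{\nu_1}.
\label{eq:sum}
\end{equation}
This bounds $\E\Cm$. When $A_d=1$, the allowed state is that of the guess and its label is already known, so it costs $O(1)$ operations. Otherwise each state costs $O(\nu)$ operations. The operation count follows from (\ref{eq:sum}) and Lemma \ref{lem:guess}.

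Finally, apply Lemma \ref{lem:pass} and Theorem \ref{th:test} to the transmitted message itself. An ML error at time $m$ requires a noisy interval of length at least $\nu_1$ that contains $m$. The sum in (\ref{eq:sum}) bounds the probability of this event.
\end{IEEEproof}

For the Gaussian channel with $B=\GF(q)^n$ and any $g_q$, Appendix \ref{ap:gauss} verifies Assumption \ref{as:moment} with
\begin{equation}
\varepsilon\le4q^k\exp(-c_0\gamma^2\,\SNR),
\label{eq:gauss}
\end{equation}
where $c_0>0$ depends only on $n$ and $g_q$. Since $\Cm\ge1$, we have $P\{\Cm>1+\delta\}\le\varepsilon^{\nu_1}/\delta$ whenever $\varepsilon\le1/2$. For every minimal encoder, this gives the conclusion of \cite[Theorem 2]{Luo} with an exponential rate of convergence and with no hypothesis on an auxiliary decoder.

\section{ML Decoding at All Rates Below Capacity}
\label{sec:cap}

To use Theorem \ref{th:dec} as $\nu\to\infty$, we need a slope that does not depend on the memories. Let $h_2$ denote the binary entropy function in bits.

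\begin{lemma}
\label{lem:slope}
Fix $b>k$, $0<\gamma\le1/2$ and any $\nu_1,\dots,\nu_k$. Call a polynomial matrix random if the coefficients of $1,D,\dots,D^{\nu_j-1}$ in each row $j$ are independent and uniform, and all others are zero.

(a) If $\xi=2q^{k+1-(1-\gamma)b}<1$, a random $k\times b$ matrix fails to have slope $\gamma$ with probability at most $\xi/(1-\xi)$.

(b) If $\xi=4^{h_2(\gamma)}q^{k-(1-2\gamma)b}<1$ and $Q(D)$ is a random $k\times(b-k)$ matrix, the systematic encoder $(I_k\mid Q(D))$ fails to have slope $\gamma$ with probability at most $\xi^{1/(2\gamma)}/(1-\xi)$.
\end{lemma}

The proof is in Appendix \ref{ap:slope}. The bound in (b) tends to zero with $\gamma$. Together with (\ref{eq:gauss}), this gives the following.

\begin{corollary}
\label{cor:most}
Fix $q$, $n>k$, $g_q$ and $0<\delta\le1/2$. There is a threshold $\SNR_0$ such that, for every $\nu$, all but a fraction $\delta$ of the systematic encoders with $\nu_1=\dots=\nu_k=\nu$ satisfy $\E\Cs\le1+\delta$ and $\E\Cm\le1+\delta^\nu$ for all $N$ and all $\SNR\ge\SNR_0$.
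\end{corollary}

We now fix the channel and design the code.

\begin{assumption}
\label{as:sym}
Given the input $a$, the joint law of the ratios $f(r|a+a')/f(r|a)$, $a'\in\GF(q)$, does not depend on $a$. Moreover, $\omega(r)=\max_{a,a'}\log[f(r|a)/f(r|a')]$ satisfies $\E e^{t_0\omega(r)}<\infty$ for some $t_0>0$.
\end{assumption}

The binary-input Gaussian channel satisfies this assumption at every SNR, and so does the binary symmetric channel with crossover probability in $(0,1)$. For $q>2$ and any $g_q$, the Gaussian channel satisfies it once an independent uniform scrambling sequence, known to the receiver, is added to the input. The capacity is then the mutual information of the constellation with uniform inputs.

Under Assumption \ref{as:sym}, the capacity and the cutoff rate are
\[
\Ca=-\E\log\Big(\frac1q\sum_a\frac{f(r|a)}{f(r|0)}\Big),\qquad
R_0=-\log\E\Big(\frac1q\sum_a\sqrt{\frac{f(r|a)}{f(r|0)}}\Big)\le\Ca,
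\]
where the expectations are for input $0$. The rate of an $(n,k)$ code is $(k/n)\log q$.

\begin{lemma}
\label{lem:inner}
Let Assumption \ref{as:sym} hold and let $0<R'<\Ca$. There are constants $\tau_0,s_0>0$ and $\Lambda\ge1$ such that, for all large $n$, some subspace $B$ of dimension $b=\lfloor nR'/\log q\rfloor$ satisfies Assumption \ref{as:moment} with $\tau=\tau_0n$ and $s=s_0n$. If $R'<R_0$, we can also ensure that
\begin{equation}
\E\big[X_de^{s\beta_d}\big]\le2,\qquad\text{where } X_d=\sum_{c\in B}e^{(w_d(y[d])-w_d(c))/2}.
\label{eq:X}
\end{equation}
\end{lemma}

The proof is in Appendix \ref{ap:inner}. Near capacity, $s_0$ is small. With equal memories we have $\kappa=k$, and (\ref{eq:eps}) fails. But Lemma \ref{lem:slope} places no restriction on the memories, so we are free to choose them to make $\kappa$ a small fraction of $n$.

\begin{theorem}
\label{th:cap}
Let Assumption \ref{as:sym} hold, and let $0<R<\Ca$ and $\delta>0$. There are integers $n,k$ with $(k/n)\log q\ge R$ and a constant $c>0$ with the following property. For every sufficiently large $\nu$, there is a minimal time-invariant $(n,k)$ encoder of degree exactly $\nu-1$ and free distance at least $c\nu$, for which the three-step decoder is an exact ML decoder and, for every $N$,
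\[
P_e\le e^{-c\nu},\qquad \E\Cs\le1+\delta,\qquad \E\Cm\le1+e^{-c\nu}.
\]
The decoder uses an expected $O(\log^3\nu)$ operations per time unit. All constants depend only on the channel, $R$ and $\delta$.
\end{theorem}

\begin{IEEEproof}
Fix $R'\in(R,\Ca)$ and put $\gamma=(1-R/R')/2$. Take $s_0$ and $\Lambda$ from Lemma \ref{lem:inner}. These fix $\theta$, independently of $n$. For large $n$, take $B$ and $b$ from that lemma, and let
\[
k=\Big\lceil\frac{nR}{\log q}\Big\rceil,\qquad k_0=\Big\lfloor\frac{s_0\theta n}{4\log q}\Big\rfloor,\qquad K=\lceil k/k_0\rceil .
\]
For $\nu\ge2^K$ choose the memories
\[
\nu_j=\big\lfloor 2^{-\lfloor(k-j)/k_0\rfloor}\,\nu\big\rfloor .
\]
Each value is shared by at most $k_0$ rows and is at most half the next larger value. Hence $\kappa\le2k_0$. Also $\nu_1\ge2^{-K}\nu$. It follows that
\[
\varepsilon\le4e^{-s_0\theta n/2}\le\min\{\delta,1/2\}
\]
for large $n$, whatever the value of $\nu$.

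Let $G_0$ be a random $k\times b$ matrix with these memories, and let $G=G_0G_B$, where $G_B$ is a $b\times n$ generator matrix of $B$. Multiplication by $G_B$ is injective, so it preserves the slope. Since $(1-\gamma)b-k\to\infty$, Lemma \ref{lem:slope}(a) shows that $G$ has slope $\gamma$ with probability tending to one as $n\to\infty$, uniformly in $\nu$. The matrix whose $j$th row is the coefficient of $D^{\nu_j-1}$ in row $j$ of $G$ has full rank with probability at least $1-q^{k-b}$.

Fix $n$ large enough, and for each $\nu$ choose $G$ with both properties. It is delay-free and noncatastrophic, and its leading coefficient matrix has full rank, so it is minimal \cite{For70}. A nonzero message has a nonzero state at $\nu_1$ or more consecutive times, so the free distance is at least $\gamma\nu_1$. Theorem \ref{th:dec} gives the remaining claims with $c=2^{-K}\gamma$.
\end{IEEEproof}

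The threshold $\Ca$ cannot be raised. Above capacity, Fano's inequality bounds $P_e$ away from zero as $N\to\infty$, uniformly in $\nu$.

Apply Theorem \ref{th:cap} at a rate slightly above $R$, take $N$ to be a large constant multiple of $\nu$, and use the union bound over the $N$ source symbols. This extends the rate region of \cite{XH} to all rates below capacity.

\begin{corollary}
\label{cor:block}
Under Assumption \ref{as:sym}, for every $0<R<\Ca$ there are linear block codes of lengths $M\to\infty$, rate at least $R$, minimum distance $\Omega(M)$ and block error probability $e^{-\Omega(M)}$ that admit exact ML decoding in an expected $O(M\log^3M)$ operations.
\end{corollary}

The exponent $c$ in Theorem \ref{th:cap} is small. Below the cutoff rate, the random coding exponent of convolutional codes, normalized by $n\nu$, is $R_0$ \cite{Vit}. It can be approached if Step 3 uses a priority-first search, as in \cite{HCW}\cite{FAF}, between the times at which only one state is allowed.

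\begin{theorem}
\label{th:cut}
Let Assumption \ref{as:sym} hold, and let $0<R<R_0$, $0<E<R_0$ and $\delta>0$. With priority-first search in Step 3, all conclusions of Theorem \ref{th:cap} hold for encoders with $\nu_1=\dots=\nu_k=\nu$ that also satisfy $P_e\le e^{-En\nu}$.
\end{theorem}

The search is specified, and the theorem proved, in Appendix \ref{ap:cut}.

\section{Further Discussions}

Theorem \ref{th:cap} shows that, on the channels considered, requiring the exact ML codeword does not reduce the rates achievable with a bounded average number of visited states. It does not conflict with the lower bounds for sequential decoding \cite{JB}\cite{Ari}. Those bounds concern decoders that cross a noise burst by trying paths one at a time, whereas Step 1 tries sets of error positions and solves for the path.

The results are asymptotic, and the constants are large. The branch length $n$ grows as the rate approaches capacity, and the cost of tabulating $w_d$ is exponential in $n$. The encoders are obtained by random choice. The exactness of the decoder relies on their slope, for which we give no efficient verification.

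Two questions remain open. We do not know whether the optimal error exponent can be kept between $R_0$ and $\Ca$. We also do not know the lowest SNR at which a typical code with small $n$ and equal memories can be decoded exactly with complexity bounded in $\nu$. Corollary \ref{cor:most} shows only that this SNR is finite for most systematic codes.

\appendices

\section{Proof of Lemma \ref{lem:guess}}
\label{ap:guess}

Put $\alpha=\gamma/2$ and $\mathcal E=\{d:z[d]\ne y[d]\}$. We first show that stage $L$, run on an admissible path of length $t$, succeeds if
\begin{equation}
|\mathcal E\cap[t-\ell,t+\ell)|<\alpha\ell\quad\text{for all }\ell\ge\max\{L,1\}.
\label{eq:quiet}
\end{equation}

Let $a\in[0,t]$ be the largest time such that the current path and the transmitted message have the same state at $a-1$. Apply the slope to their difference. Their labels differ at $\gamma(t-a)$ or more times in $[a,t)$. At most $\alpha(t-a)$ of these times are mismatches, so at least $\alpha(t-a)$ of them lie in $\mathcal E$. By (\ref{eq:quiet}), $t-a<\max\{L,1\}$.

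If $L=0$, then $a=t$, and (\ref{eq:quiet}) with $\ell=1$ gives $t\notin\mathcal E$. The transmitted input extends the path as required.

If $L\ge1$, follow the current path before $a$ and the transmitted inputs on $[a,t+L)$. From time $a$ on, this path has the transmitted labels. Let $\phi(i)$ be its number of mismatches before time $i$, minus $\alpha i$. For $0\le i\le t$, admissibility of the current path and (\ref{eq:quiet}) give
\[
\phi(t+L)-\phi(i)\le\alpha(t-i)+|\mathcal E\cap[a,t+L)|-\alpha(t+L-i)<0 .
\]
So the minimum of $\phi$ on $[0,t+L]$ is attained at some $t'>t$. The prefix of length $t'$ is admissible, and stage $L$ succeeds.

Since $\mathcal E$ is finite, (\ref{eq:quiet}) holds for large $L$. Each success increases $t$, so Step 1 terminates, and each pair $(t,L)$ is run at most once.

Suppose stage $L\ge1$ is run at time $t$. Then stage $L-1$ failed, so $\beta([t-\ell,t+\ell))\ge\gamma\ell/2$ for some $\ell\ge\max\{L-1,1\}\ge L/2$. The interval $[t-2\ell,t+2\ell)$ is therefore heavy, and it contains $[t-L,t+L)$. Every mismatch of the final path was written by such a stage, so it lies in $U$. Since $\mathcal E\subseteq U$, we have $\tilde y[d]=z[d]=y[d]$ outside $U$.

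By (\ref{eq:noisy}), the same observation gives
\begin{equation}
P\{\text{stage $L$ is run at time $t$}\}\le\sum_{\ell\ge L}\eta^{2\ell}\le2\eta^{2L}.
\label{eq:stage}
\end{equation}
Stage $0$ makes at most one visit. Stage $L\ge1$ contributes at most $4L+2\cdot4^L\le3\cdot4^L$ to the count. For $\eta\le1/8$ we obtain
\[
\E\Cs\le1+6\sum_{L\ge1}(4\eta^2)^L\le1+4\eta .
\]

It remains to count operations. Store $\phi$ and its running minimum along the current path. Each set $T$ can then be checked, and its system solved, in $O(L^3)$ operations. By (\ref{eq:stage}) this costs $O(1)$ per time unit on average.

Labels are computed by on-line multiplication, as in \cite{vdH}. Let $\bar\nu$ be the least power of two with $\bar\nu\ge\nu$, and let $h(t)=\gcd(t,\bar\nu)$. When a path reaches length $t\in[1,N')$, store the contribution of its inputs in $[t-h(t),t)$ to the labels in $[t,t+h(t))$. Polynomials of degree $h$ can be multiplied in $O(h\log h\log\log h)$ operations \cite{CK}, so this costs $O(h(t)\log^2(2\nu))$.

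The label at $d$ is $x[d]G[0]$ plus the contributions stored at $t_0=d$, $t_1=t_0-h(t_0)$, and so on, down to the first multiple of $\bar\nu$. There are $O(\log(2\nu))$ such terms. Data stored along a retained prefix stay valid after a repair. By (\ref{eq:stage}), the expected number of visits to any given time is at most $1+\sum_{L\ge1}8L\eta^{2L}=O(1)$. Since $\sum_{t=1}^{N'}h(t)\le N'(1+\log_2\bar\nu)$, the labels cost an expected $O(\log^3(2\nu))$ operations per time unit.

In Step 2 it suffices to consider $I\subseteq[0,N')$. Within one window, all tests are decided by the prefix sums of $p_d-\gamma$, their running minima from the left, and their running maxima from the right. Each time belongs to at most four of the ranges $[m_1,m_2+\nu)$, so Step 2 costs $O(1)$ per time unit. \hfill$\blacksquare$

\section{The Gaussian Channel}
\label{ap:gauss}

Let $d_{\min}$ and $d_{\max}$ be the least and greatest distances between distinct points of $g_q(\GF(q)^n)$. Choose
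\[
\tau=\frac{d_{\min}^2\SNR}{4},\qquad\Lambda=\frac{4d_{\max}^2}{d_{\min}^2},\qquad s=\frac{d_{\min}^2\SNR}{64n}.
\]
Let $v$ be the noise vector at time $d$, and let $V=4\|v\|/d_{\min}$. With $v_c=g_q(c)-g_q(y[d])$,
\[
w_d(c)-w_d(y[d])=\tfrac12\SNR\big(\|v_c\|^2-2\langle v,v_c\rangle\big).
\]
If $V\le1$, this is at least $\tau$ for every $c\ne y[d]$. In all cases $\Delta_d\le\frac12\SNR(d_{\max}^2+2\|v\|d_{\max})$, so
\[
\Gamma_d\le(3+V)\,d_{\max}^2/d_{\min}^2\le\Lambda\max\{1,V\}.
\]
Hence $\beta_d\le V^2$. The variable $4nsV^2$ is $\chi^2$ with $n$ degrees of freedom, so $\E e^{s\beta_d}\le(1-\frac1{2n})^{-n/2}\le\sqrt2$. This proves Assumption \ref{as:moment} and (\ref{eq:gauss}), with $c_0=d_{\min}^4/(8704\,n\,d_{\max}^2)$.

\section{Proof of Lemma \ref{lem:slope}}
\label{ap:slope}

A \emph{run} of length $\rho\ge1$ is a tuple $(u[t-\rho+1],\dots,u[t])$ of consecutive states of some input, such that these states are linearly independent and $u[t-\rho]$ lies in their span. Runs depend on the memories but not on the coefficients of the encoder. Along a given input, every nonzero state ends exactly one run. A run contains no zero state. Hence an interval $I$ as in Definition \ref{def:slope} is partitioned into runs by working backwards from its right end.

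Write $u[t-\rho]=\sum_{h=1}^{\rho}c_hu[t-\rho+h]$. For each row $j$, the sequence $a_i=x_j[t-i]$ then satisfies
\begin{equation}
a_i=\sum_{h=1}^{\rho}c_ha_{i-h},\qquad\rho\le i<\rho+\nu_j .
\label{eq:rec}
\end{equation}
So a run is determined by $c_1,\dots,c_\rho$ and the inputs on $(t-\rho,t]$. In particular, there are at most $q^{(k+1)\rho}$ runs of length $\rho$.

(a) The labels of linearly independent states are independent and uniform in $\GF(q)^b$. A given run has fewer than $\gamma\rho$ nonzero labels with probability at most $2^\rho q^{-(1-\gamma)b\rho}$. The probability that this happens for some run is at most $\sum_{\rho\ge1}\xi^\rho$. If it happens for none, the partition into runs shows that the encoder has slope $\gamma$.

(b) We first show that a run of length $\rho$ is determined by the inputs on $(t-2\rho,t]$ alone. This is the usual uniqueness argument for shift registers \cite{Mas}. Let $a_i$ and $a'_i$ satisfy (\ref{eq:rec}) with coefficients $c_h$ and $c'_h$, and suppose they agree for $i<2\rho$. For $2\rho\le i<\rho+\nu_j$, induction on $i$ gives
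\[
a_i=\sum_hc_ha'_{i-h}=\sum_{h,l}c_hc'_l\,a_{i-h-l}=\sum_lc'_la_{i-l}=a'_i .
\]

Let $\mathcal B_\rho$ be the event that some input has a run of length $\rho$ ending at time $0$ and has fewer than $2\gamma\rho$ nonzero labels in $(-2\rho,0]$. There are at most $4^{\rho h_2(\gamma)}q^{2\gamma b\rho}$ such label patterns. The encoder is systematic, so a pattern specifies the inputs on $(-2\rho,0]$ and hence at most one run. The parity symbols of this run match the pattern with probability $q^{-(b-k)\rho}$. Thus $P\{\mathcal B_\rho\}\le\xi^\rho$.

If $2\gamma\rho\le1$, the pattern is zero, and (\ref{eq:rec}) forces $u[0]=0$. So $\mathcal B_\rho$ is empty in that case. The probability that some $\mathcal B_\rho$ occurs is therefore at most $\xi^{1/(2\gamma)}/(1-\xi)$.

Suppose none occurs. Given $I=[a,t]$ as in Definition \ref{def:slope}, set the inputs before $a$ to zero. Put $t_0=t$. While $t_i\ge a$, let $\rho_i$ be the length of the run ending at $t_i$, and put $t_{i+1}=t_i-2\rho_i$. The disjoint intervals $(t_{i+1},t_i]$ cover $I$. In each of them, at least a fraction $\gamma$ of the labels is nonzero, and all these nonzero labels lie in $I$. Hence the encoder has slope $\gamma$. \hfill$\blacksquare$

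\section{Proof of Lemma \ref{lem:inner}}
\label{ap:inner}

By Assumption \ref{as:sym} and the linearity of $B$, the law of $(\beta_d,X_d)$ does not depend on the transmitted label. Assume that this label is $0$, drop the index $d$, and write $r=(r_1,\dots,r_n)$. Choose $B$ uniformly among the subspaces of dimension $b$. A given nonzero vector lies in $B$ with probability at most $q^{b-n}$. In this proof, probabilities include the choice of $B$.

Let $\tau_0=(\Ca-R')/3$, and define $\imath$ by
\[
\sum_{c\in\GF(q)^n}\frac{f(r|c)}{f(r|0)}=q^ne^{-\imath}.
\]
Then $\imath$ is a sum of $n$ independent, identically distributed terms of mean $\Ca$, bounded in absolute value by $\omega(r_i)$. Chernoff's bound gives $P\{\imath<n(\Ca-\tau_0)\}\le e^{-c_1n}$ for some $c_1>0$. At most $q^ne^{\tau-\imath}$ vectors $c$ satisfy $f(r|c)>e^{-\tau}f(r|0)$. Therefore
\[
P\{\lambda(0)<\tau\}\le e^{-c_1n}+q^be^{n(2\tau_0-\Ca)}\le e^{-c_1n}+e^{-\tau_0n}.
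\]

Next, $\Gamma/\Lambda\le Y$, where $Y=\big(1+\tau^{-1}\sum_i\omega(r_i)\big)/\Lambda$ does not depend on $B$. For a large enough constant $\Lambda$,
\[
\E e^{nY}=\big(e^{1/\Lambda}\,\E e^{\omega(r_1)/(\tau_0\Lambda)}\big)^n\le e^{n/2}.
\]
Thus $P\{Y>1\}\le e^{-n/2}$, and $P\{\beta>0\}\le3e^{-c_2n}$ with $c_2=\min\{c_1,\tau_0,1/2\}$.

Let $0<s_0\le c_2/4$. Jensen's inequality gives $\E e^{2sY}\le e^s$. Since $\beta\le1+Y$, the Cauchy--Schwarz inequality yields
\[
\E e^{s\beta}\le1+e^s\big(\E e^{2sY}\big)^{1/2}P\{\beta>0\}^{1/2}\le1+\sqrt3\,e^{-c_2n/8}.
\]
For large $n$, some $B$ therefore satisfies Assumption \ref{as:moment}.

Now suppose $R'<R_0$. Using $\beta\le1+Y$ and $\Lambda\ge1$, and averaging over $B$, we get
\[
\E\big[(X-1)e^{s\beta}\big]\le q^be^{2s_0n}\left(\E\Big[e^{s_0\omega(r_1)/\tau_0}\,\frac1q\sum_a\sqrt{\frac{f(r_1|a)}{f(r_1|0)}}\,\Big]\right)^{n}.
\]
Each square root has second moment one, so dominated convergence applies, and the inner expectation tends to $e^{-R_0}$ as $s_0\downarrow0$. For a small enough $s_0$, the right side thus tends to zero as $n\to\infty$. Hence $\E[Xe^{s\beta}]\to1$, and some $B$ satisfies (\ref{eq:X}). Since $X\ge1$, this $B$ also satisfies Assumption \ref{as:moment}. \hfill$\blacksquare$

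\section{Proof of Theorem \ref{th:cut}}
\label{ap:cut}

Fix $R'$ with $\max\{R,E\}<R'<R_0$, and take $B$ satisfying (\ref{eq:X}). Choose $\gamma$, $k$ and the random encoder $G=G_0G_B$ as in the proof of Theorem \ref{th:cap}, but with all memories equal to $\nu$. As before, with probability $1-o(1)$ as $n\to\infty$, uniformly in $\nu$, it is minimal, has degree $\nu-1$, and has slope $\gamma$. Its free distance is then at least $\gamma\nu$. For large $n$, Lemma \ref{lem:guess} gives the required bounds for Steps 1 and 2.

\emph{Complexity of Step 3.} Fix any such encoder. Call $d$ a \emph{cut} if exactly one state is allowed at time $d$. All times outside $[0,N')$ are cuts, and for these times we set $w_d=0$ and $X_d=1$. Between consecutive cuts $a$ and $a'>a+1$, run Dijkstra's algorithm on the allowed states. Entering a state with label $c$ at a time $d<a'$ costs $w_d(c)\ge0$, and entering the state at $a'$ costs nothing. Joining the resulting shortest paths gives an ML message.

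Let $U'$ be the union of the noisy intervals of length at least $\nu$. If $d\notin U'$, then by Lemma \ref{lem:pass} both the guess and the transmitted message pass the test at every entry of the state at $d$. So $d$ is a cut, and by Theorem \ref{th:test} its allowed state is the transmitted one.

Consequently, each gap $(a,a')$ lies in a maximal interval $J$ of $U'$. We have $|J|\ge\nu$, and $\beta(J)\ge\theta|J|/2$ by (\ref{eq:cover}). An ML path shares the transmitted states just before and just after $J$. Its cost on $J$, and hence on the gap, is therefore at most $S_J=\sum_{d\in J}w_d(y[d])$.

Dijkstra's algorithm thus expands only states at distance at most $S_J$ from the state at $a$. Since $G[0]$ has full rank, distinct states at a time $d$ are reached by distinct label sequences on $(a,d]$. Complete each such sequence to all of $J$ with the symbols of $z$, which cost nothing. Each completed sequence of cost at most $S_J$ contributes at least $1$ to the expansion of $\prod_{i\in J}X_i$. So this product bounds the number of states expanded at any one time, and at most $q^k\prod_{i\in J}X_i$ states are visited at any one time.

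By (\ref{eq:X}) and independence, a fixed interval $J$ satisfies
\[
\E\Big[\mathbf 1\{\beta(J)\ge\theta|J|/2\}\prod_{i\in J}X_i\Big]\le\big(2e^{-s\theta/2}\big)^{|J|}.
\]
Summing over the intervals that contain a given time, we obtain
\[
\E\Cm\le1+q^k\sum_{L\ge\nu}L\big(2e^{-s\theta/2}\big)^L .
\]
Once $n$ is fixed large enough, this is $1+e^{-\Omega(\nu)}$. A visit inside $J$ costs $O(\nu+\log|J|)=O(|J|)$ operations, including the priority queue. The extra factor $L$ leaves the sum exponentially small, so Step 3 uses an expected $O(1)$ operations per time unit.

\emph{Error probability.} Error exponents of time-invariant ensembles were studied in \cite{SF}. We derive the bound needed here from the runs of Appendix \ref{ap:slope}. For $c\in B$, let $Z(c)=\E\sqrt{f(r|c)/f(r|0)}$, where the input is $0$. By (\ref{eq:X}), $\sum_{c\in B}Z(c)\le2$.

A \emph{detour} is a nonzero finitely supported input $e$ whose nonzero states occupy a single interval $I_e$. Suppose an ML message $x'$ differs from the transmitted message $x$ at time $m$. Restrict $x'-x$ to its maximal interval of nonzero states around $m$. This gives a detour $e$ with
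\[
S(x+e)-S(x)=S(x')-S(x'-e)\le0 .
\]
By the Bhattacharyya bound and symmetry, a given $e$ satisfies $S(x+e)\le S(x)$ with probability at most $\prod_{d\in I_e}Z((eG)[d])$. Also, exactly $|I_e|\le2^{|I_e|}$ shifts of $I_e$ contain $m$.

Give a run of length $\rho$ the weight $2^\rho$ times the product of $Z$ over its labels. Up to a shift, a detour is determined by its partition into runs. Its inputs at the last $\nu-1$ times of $I_e$ are zero, and the preceding input is nonzero. Its last $\nu$ states are therefore linearly independent, since their most recent nonzero inputs sit at distinct delays. So its last run has length at least $\nu$ and ends with $\nu-1$ zero inputs.

Let $\Sigma'$ be the total weight of the runs of this kind, and let $\Sigma$ be the total weight of all runs. Then, for every $N$,
\[
P_e\le\Sigma'(1+\Sigma+\Sigma^2+\cdots).
\]
Over the random choice of $G$, the labels of a run are independent and uniform in $B$, so its mean weight is at most $(4q^{-b})^\rho$. Take $n$ so large that $\zeta=4q^{k+1-b}\le1/10$. Counting runs by (\ref{eq:rec}) gives
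\[
\E\Sigma\le\sum_{\rho\ge1}\zeta^\rho\le\frac19,\qquad
\E\Sigma'\le q^{-k(\nu-1)}\sum_{\rho\ge\nu}\zeta^\rho\le2q^k(4q^{1-b})^\nu .
\]
By Markov's inequality, with probability at least $1-\frac29-\frac12-o(1)>0$, the encoder has the properties listed at the start of this proof and also satisfies $\Sigma\le1/2$ and $\Sigma'\le4q^k(4q^{1-b})^\nu$. For such an encoder,
\[
P_e\le8q^k(4q^{1-b})^\nu .
\]
Since $R'>E$, we can fix $n$ with $4q^{1-b}<e^{-En}$. Then $P_e\le e^{-En\nu}$ for all large $\nu$. \hfill$\blacksquare$

\end{document}
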